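\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\allowdisplaybreaks[1]
\def\E{\mathrm{E}}
\def\C{\mathrm{C}}
\def\V{\mathrm{V}}
\def\Id{\mathrm{Id}}
\def\one{\mathbf{1}}
\def\ind{\mathbb{I}}
\def\bN{\mathbf{N}}
\def\bP{\mathbf{P}}

\begin{document}
\title{The Third-Order Asymptotics of Parallel Gaussian Channels with Feedback under a Peak Power Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to a bounded term, the logarithm of the largest size of a fixed-length feedback code for parallel Gaussian channels with a peak power constraint and a fixed average error probability. The coefficient of $\log n$ is shown to be $(1+\gamma)^2/2$, where $\gamma$ is an explicit measure of the spread of the noise variances lying below the water level. The result holds whenever no noise variance equals the water level. For a single channel it reduces to the theorem of Fong and Tan that the coefficient is $1/2$. For unequal noise variances, the best previous converse had a remainder $o(\sqrt n)$. We also prove that the coefficient without feedback is $1/2$. Feedback therefore improves the third-order asymptotics exactly when the active channels are not all equally noisy.
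\end{abstract}

\begin{IEEEkeywords}
Parallel Gaussian channels, Feedback, Asymptotic expansion, Third-order asymptotics, Timid/bold coding
\end{IEEEkeywords}

\section{Introduction}
Consider $L$ additive white Gaussian noise (AWGN) channels used side by side. In time slot $k\in\{1,\ldots,n\}$, the output of channel $\ell$ is $Y_{\ell,k}=X_{\ell,k}+Z_{\ell,k}$, where the noises are independent centered Gaussian variables and $Z_{\ell,k}$ has variance $\sigma_\ell^2>0$. The inputs share the peak power constraint
\begin{equation}
\Pr\Big\{\sum_{\ell=1}^L\sum_{k=1}^nX_{\ell,k}^2\le nP\Big\}=1, \label{power}
\end{equation}
where $P>0$. Water-filling assigns power $P_\ell=\max\{0,\Lambda-\sigma_\ell^2\}$ to channel $\ell$, with the water level $\Lambda$ determined by $\sum_\ell P_\ell=P$. We call a channel \emph{active} if $P_\ell>0$, and we number the channels so that the active ones are $1,\ldots,K$. In nats, the capacity and the dispersion are
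\[
\C\triangleq\frac12\sum_{\ell=1}^K\log\frac{\Lambda}{\sigma_\ell^2},\qquad
\V\triangleq\frac12\sum_{\ell=1}^K\Big(1-\frac{\sigma_\ell^4}{\Lambda^2}\Big).
\]
Let $M^*(n,\varepsilon,P)$ be the largest size of a code without feedback whose average error probability is at most $\varepsilon\in(0,1)$. Polyanskiy \cite[Theorem 78]{Pol10} found the first two terms of its expansion, and Tan and Tomamichel \cite[Appendix A]{TT15} proved that
\begin{equation}
\log M^*(n,\varepsilon,P)\ge n\C+\sqrt{n\V}\,\Phi^{-1}(\varepsilon)+\frac12\log n+O(1), \label{TT}
\end{equation}
where $\Phi$ is the standard Gaussian distribution function.

With \emph{feedback}, the encoder sees all past outputs. Write $M^*_{\mathrm{fb}}(n,\varepsilon,P)$ for the largest code size in this case. The capacity is unchanged \cite{Sha56}. For $L=1$, Fong and Tan \cite[Theorem 1]{FT14} showed that the right-hand side of \eqref{TT} is also an upper bound on $\log M^*_{\mathrm{fb}}$. For $L>1$ they obtained the bound $n\C+O(\sqrt n)$ and asked for the exact second- and third-order terms \cite[Section VI-D]{FT14}. They later settled the second-order term \cite{FT17}:
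\begin{equation}
\log M^*_{\mathrm{fb}}(n,\varepsilon,P)=n\C+\sqrt{n\V}\,\Phi^{-1}(\varepsilon)+o(\sqrt n). \label{FT}
\end{equation}
We know of no sharper result for unequal noise variances.

\subsection{Main Contributions}
Define
\begin{equation}
\gamma\triangleq\sqrt{\frac{\sum_{\ell=1}^K\big(\sigma_\ell^2-\frac1K\sum_{i=1}^K\sigma_i^2\big)^2}{\sum_{\ell=1}^K(\Lambda^2-\sigma_\ell^4)}}\,. \label{gamma}
\end{equation}
Our main result is that
\begin{equation}
\log M^*_{\mathrm{fb}}(n,\varepsilon,P)=n\C+\sqrt{n\V}\,\Phi^{-1}(\varepsilon)+\frac{(1+\gamma)^2}{2}\log n+O(1) \label{main}
\end{equation}
provided that
\begin{equation}
\sigma_\ell^2\ne\Lambda\quad\text{for all }\ell. \label{generic}
\end{equation}
For given noise variances, \eqref{generic} excludes at most $L-1$ values of $P$. When $L=1$ it always holds and $\gamma=0$, so \eqref{main} contains \cite[Theorem 1]{FT14}. When $\gamma>0$, both the converse and the achievability in \eqref{main} are new.

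As an auxiliary result, we prove that \eqref{TT} is tight under \eqref{generic}. This was announced without proof in \cite[Section VI-D]{FT14}. Hence feedback is worth $(\gamma+\gamma^2/2)\log n+O(1)$ nats.

\subsection{Related Work}
The gain comes from a form of the \emph{timid/bold coding} of Altu\u{g} and Wagner \cite{AW14} and Wagner, Shende and Altu\u{g} \cite{WSA20}. The encoder raises the variance of the information density when the transmission is going badly and lowers it otherwise. Those authors showed that this improves the second-order term of a discrete memoryless channel of positive dispersion exactly when its capacity-achieving inputs have different information variances. Mahmood and Wagner \cite{MW24} applied the idea under mean and variance cost constraints.

Here the capacity-achieving input is unique. The encoder can still raise the variance by moving energy to the noisier channels, but a shift that is visible in the outputs costs rate. With $m$ slots left, it can afford to move energy of order $\sqrt m$. This gains a constant number of nats each time $m$ is halved, and the gains add up to a multiple of $\log n$. Our encoder hides part of each shift by making it resemble the natural fluctuation of the output energies. This idea is borrowed from the insider-trading models of Kyle \cite{Kyle85} and Back and Pedersen \cite{BP98}. We implement it with a linear recursion in the spirit of Schalkwijk and Kailath \cite{SK66}.

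The converse uses the meta-converse of Polyanskiy, Poor and Verd\'u \cite{PPV10}, with a mixture of output distributions as in Tomamichel and Tan \cite{TT13}. From \cite{FT14} we take the fact that feedback cannot change the law of the information density once the energies are fixed. From \cite{FT17} we take the device of modifying a code so that its energies stay near the water-filling allocation.

\subsection{Paper Outline}
Section~\ref{secNotation} fixes notation. Section~\ref{secSetup} defines feedback codes and states the main theorem. Section~\ref{secPrelim} develops the tools shared by the two halves of the proof. Sections~\ref{secConverse} and~\ref{secAch} prove the converse and the achievability. Section~\ref{secNoFb} treats codes without feedback and describes what remains open.

\section{Notation}\label{secNotation}
Logarithms are natural. The indicator of an event $\mathcal E$ is $\ind(\mathcal E)$. We write $\phi_v$ for the centered Gaussian density with variance $v$, and $\phi=\phi_1$. On $\mathbb R^K$, the inner product is $x\cdot y$, the Euclidean norm is $|x|$, the all-ones vector is $\one$, and $\Pi$ is the orthogonal projection onto $\one^\perp$. For a random variable or vector $X$ we put $\|X\|_2=(\E|X|^2)^{1/2}$.

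The letters $\kappa$ and $c$ denote positive constants that may change from line to line. These constants, and those implied by $O(\cdot)$, depend only on the noise variances, $P$ and $\varepsilon$. The blocklength $n$ is always taken sufficiently large.

\section{Parallel Gaussian Channels with Feedback}\label{secSetup}
Let $X_k$ and $Y_k$ be the vectors of inputs and outputs in slot $k$, and let $Y^k=(Y_1,\ldots,Y_k)$.
\medskip
\begin{Definition}
An \emph{$(n,M,P)$-feedback code} has a message $W$ that is uniform on $\{1,\ldots,M\}$ and independent of the noise, measurable encoding maps $(W,Y^{k-1})\mapsto X_k$ for which \eqref{power} holds, and a measurable decoding map $Y^n\mapsto\hat W$.
\end{Definition}
\medskip
\begin{Definition}
The code is an \emph{$(n,M,P,\varepsilon)$-feedback code} if $\Pr\{\hat W\ne W\}\le\varepsilon$. The largest $M$ for which such a code exists is $M^*_{\mathrm{fb}}(n,\varepsilon,P)$.
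\end{Definition}
\medskip
\begin{Theorem}\label{thmMain}
Fix $\varepsilon\in(0,1)$ and assume \eqref{generic}. There is a constant $\kappa$ such that for all large $n$,
\[
\Big|\log M^*_{\mathrm{fb}}(n,\varepsilon,P)-n\C-\sqrt{n\V}\,\Phi^{-1}(\varepsilon)-\frac{(1+\gamma)^2}{2}\log n\Big|\le\kappa .
\]
The lower bound on $\log M^*_{\mathrm{fb}}(n,\varepsilon,P)$ also holds without \eqref{generic}.
\end{Theorem}
\medskip
For example, noise variances $(1,2)$ and $P=3$ give $\Lambda=3$ and $\gamma^2=1/26$, so the coefficient of $\log n$ is about $0.715$. In general the numerator in \eqref{gamma} is less than $\sum_\ell P_\ell^2$ and the denominator is greater, so the coefficient lies in $[1/2,2)$.

\section{Preliminaries for the Proof of Theorem~\ref{thmMain}}\label{secPrelim}
\subsection{The Information Density}
After dividing all signals by $\sqrt\Lambda$, we may assume that $\Lambda=1$. Write $N_\ell=\sigma_\ell^2$, so that $N_\ell+P_\ell=1$ for $\ell\le K$. Let $\bN,\bP,\mu\in\mathbb R^K$ have entries $N_\ell$, $P_\ell$ and $N_\ell P_\ell$. Then $\V=\bN\cdot\bP+|\bP|^2/2$ and
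\[
\nu\triangleq\Pi\bN=\gamma\sqrt{2\V}\,u,
\]
where $u$ is a unit vector orthogonal to $\one$. We take $u=0$ if $\gamma=0$. Put
\[
\beta\triangleq\frac{\gamma(1+\gamma)}2,\qquad\theta\triangleq\beta+\frac\gamma2=\frac{(1+\gamma)^2}{2}-\frac12 .
\]

An \emph{input process} is a sequence of inputs to the active channels, together with a filtration $(\mathcal F_k)$. The input in slot $k$ must be $\mathcal F_{k-1}$-measurable, and the active noise vector in slot $k$ must be $\mathcal F_k$-measurable and independent of $\mathcal F_{k-1}$.

For a window of consecutive slots, we call the $2K$ quantities $\sum_kX_{\ell,k}Z_{\ell,k}$ and $\sum_k(Z_{\ell,k}^2-N_\ell)$, $\ell\le K$, its \emph{basic sums}. We also attach to the window a scalar $A$ and vectors $D,U,R\in\mathbb R^K$:
\begin{align*}
A&\triangleq\sum_{\ell\le K}\sum_k\Big(X_{\ell,k}Z_{\ell,k}-\frac{P_\ell}{2N_\ell}(Z_{\ell,k}^2-N_\ell)\Big),&
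D_\ell&\triangleq\sum_k(X_{\ell,k}^2-P_\ell),\\
U_\ell&\triangleq\sum_k(2X_{\ell,k}Z_{\ell,k}+Z_{\ell,k}^2-N_\ell),&
R_\ell&\triangleq\sum_k(Y_{\ell,k}^2-1).
\end{align*}
Thus $R=D+U$, and $A$ and $U$ are linear in the basic sums.

Let $q$ be the law under which the outputs are independent centered Gaussian variables, with variance $\max\{1,N_\ell\}$ on channel $\ell$. Expanding the Gaussian densities gives, for any feedback code,
\begin{equation}
\imath\triangleq\log\frac{p(Y^n|W)}{q(Y^n)}=n\C+A_{\rm tot}-\frac\Delta2+\sum_{\ell>K}\sum_{k=1}^n\frac{X_{\ell,k}^2+2X_{\ell,k}Z_{\ell,k}}{2N_\ell}. \label{infoDensity}
\end{equation}
Here $A_{\rm tot}$ is the value of $A$ over all $n$ slots, and $\Delta$ is $nP$ minus the energy spent on the active channels. We use the following form of the meta-converse \cite{PPV10}.
\medskip
\begin{Proposition}\label{propMeta}
For every feedback code, every positive function $\Psi$ of $Y^n$ and every real $t$,
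\[
\Pr\{\hat W=W\}\le\Pr\{\imath-\log\Psi>t\}+e^t\,\E_q[\Psi]/M .
\]
\end{Proposition}
\begin{IEEEproof}
Where $\imath-\log\Psi\le t$ we have $p(y^n|w)\le e^t\Psi(y^n)q(y^n)$. Integrate over the decoding set of $w$ and average over $w$.
\end{IEEEproof}
\medskip
\begin{Lemma}\label{lemMoments}
Condition on the past of a window. Suppose the window has at most $b$ slots and its energy on the active channels is almost surely at most $\kappa b$. Then each basic sum exceeds $x>0$ in absolute value with probability at most $2\exp(-c\min\{x^2/b,x\})$. If the window has exactly $b$ slots, then
\[
\E[A]=0,\quad\E[U]=0,\quad\E[A^2]=b\V+\bN\cdot\E[D],\quad\E[AU_\ell]=b\mu_\ell+2N_\ell\E[D_\ell].
\]
\end{Lemma}
\begin{IEEEproof}
For every real $a$, the variable $\exp\sum_k(aX_{\ell,k}Z_{\ell,k}-a^2N_\ell X_{\ell,k}^2/2)$ has mean one. The other basic sums are scaled and centered chi-square variables. Chernoff's bound gives the tails. The summands of $A$ and $U$ are martingale differences. In slot $k$, the summand of $A$ has conditional variance $\sum_{\ell\le K}(N_\ell X_{\ell,k}^2+P_\ell^2/2)$, and its conditional covariance with the summand of $U_\ell$ is $2N_\ell X_{\ell,k}^2-N_\ell P_\ell$. Sum over $k$.
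\end{IEEEproof}

\subsection{Inputs with Prescribed Energies}
For $m\ge1$ and $\mathbf e\in[0,\infty)^K$, let $H_m(s,\mathbf e)\triangleq\Pr\{s+A>0\}$ for a deterministic input of length $m$ with energy $e_\ell$ on channel $\ell$. By rotation invariance of the noise, the choice of input does not matter. The variance and third cumulant of $A$ are
\[
v(m,\mathbf e)=\bN\cdot\mathbf e+m|\bP|^2/2,\qquad k_3(m,\mathbf e)=-3\mu\cdot\mathbf e-m\sum_\ell P_\ell^3 .
\]
Part (i) of the next lemma is a version of the distributional identity in \cite[Section V]{FT14}.
\medskip
\begin{Lemma}\label{lemH}
(i) Consider any input process and a window of $b<m$ slots in which $b\bP+D\le\mathbf e$ coordinatewise, almost surely. Conditionally on the past,
\[
\E[H_{m-b}(s+A,\mathbf e-b\bP-D)]=H_m(s,\mathbf e).
\]
(ii) Uniformly in $s\in\mathbb R$ and $|\mathbf e-m\bP|\le m\min_{\ell\le K}P_\ell/2$,
\begin{equation}
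H_m(s,\mathbf e)=\Phi\Big(\frac s{\sqrt v}\Big)+\frac{k_3}{6v^{3/2}}\,\phi''\Big(\frac s{\sqrt v}\Big)+O\Big(\frac1m\Big). \label{edgeworth}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
(i) For $b=1$, the input symbol is fixed by the past. Extend it to a deterministic input of length $m$ with energies $\mathbf e$, and condition on the first noise vector. The general case follows by iteration.

(ii) Take the constant input $\sqrt{e_\ell/m}$, so that $A$ is a sum of $m$ i.i.d.\ terms. Their variance is bounded below and their fourth moment is bounded above. Under these two conditions, Osipov's form of the Edgeworth expansion \cite[Chapter VI, \S3, Theorem 1]{Petrov} bounds the remainder in \eqref{edgeworth} by
\[
\frac\kappa m+\kappa m^6\Big(\sup_{|a|\ge c}|\varphi(a)|+\frac1{2m}\Big)^m,
\]
where $\varphi$ is the characteristic function of one term. A Gaussian integral gives $|\varphi(a)|\le(1+a^2P_1^2)^{-1/4}$, so the bound is $O(1/m)$.
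\end{IEEEproof}

\subsection{The Score Process}
We cut the time axis into blocks of decreasing length. Let
\[
m_0=n,\qquad b_j=\lceil m_j^{0.9}\rceil,\qquad h_j=b_j/m_j,\qquad m_{j+1}=m_j-b_j .
\]
Block $j$ has $b_j$ slots and begins when $m_j$ slots remain. Let $J$ be the first index with $m_J\le m_*$. The constant $m_*$ is chosen so large that the finitely many inequalities of the form $\kappa m^a\le m^{a'}$, $a<a'$, used below hold for $m\ge m_*/2$. The constants in those inequalities do not depend on $m_*$. For $x>0$ we have $m_{i+1}^{-x}-m_i^{-x}\ge xh_im_i^{-x}$. It follows that for each fixed $a>0.1$,
\begin{equation}
\sum_{i<j}m_i^{-a}\le\kappa m_j^{0.1-a},\qquad 0\le\log\frac n{m_j}-\sum_{i<j}h_i\le\kappa . \label{sums}
\end{equation}

From now on, $A_j,D_j,U_j,R_j$ denote the statistics of block $j$. The energy saved before block $j$ is $g_j\triangleq-\sum_{i<j}\one\cdot D_i$.
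\medskip
\begin{Definition}
Block $j$ is \emph{admissible} if $|D_j|\le m_j^{0.75}$ and $|g_{j+1}|\le m_{j+1}^{0.8}$. It is \emph{quiet} if all its basic sums are at most $m_j^{0.47}$ in absolute value. An input process is \emph{regular} if blocks $0,\ldots,J-1$ are always admissible.
\end{Definition}
\medskip
If the earlier blocks are admissible, the \emph{default} choice $D_j=h_jg_j\one/K$ makes block $j$ admissible.

The recent imbalance of the output energies is recorded by
\begin{equation}
r_0=0,\qquad r_{j+1}=\big(1-(1+\gamma)h_j\big)r_j+\Pi R_j,\qquad w_j\triangleq\frac{u\cdot r_j}{\sqrt{2m_j}} . \label{defr}
\end{equation}
As forecasts of the energies still to be spent, we use
\[
\mathbf e_j\triangleq m_j\bP+g_j\one/K-r_j,\qquad\mathbf e_j^+\triangleq\mathbf e_j+(1+\gamma)h_jr_j .
\]
These definitions give
\begin{equation}
\mathbf e_{j+1}=\mathbf e_j^+-(b_j\bP+D_j)-\Pi U_j . \label{erec}
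\end{equation}
Let $v_j=v(m_j,\mathbf e_j)$ and $v_j^+=v(m_j,\mathbf e_j^+)$. Fix a number $s_0$ with $|s_0|\le\sqrt{n\V}(|\Phi^{-1}(\varepsilon)|+1)$. All constants below are uniform in $s_0$. The \emph{score} is defined by
\begin{equation}
s_{j+1}=s_j+\delta_j+A_j,\qquad
\delta_j\triangleq s_j\Big(\sqrt{v_j^+/v_j}-1\Big)+\beta h_j(z_j^2-1),\qquad z_j\triangleq\frac{s_j}{\sqrt{m_j\V}} . \label{score}
\end{equation}
It runs until the first index $T$ at which $|s_T|>m_T^{0.51}$, or block $T-1$ is not quiet, or $T=J$. Note that $T\ge1$. The event of an \emph{upward exit} is
\[
\mathcal U\triangleq\{T<J,\ \text{block $T-1$ is quiet},\ s_T>m_T^{0.51}\}.
\]
The correction $\delta_j$ removes whatever the encoder gains by moving energy between channels. The next lemma makes this precise.
\medskip
\begin{Lemma}\label{lemExit}
Uniformly over regular input processes,
\begin{align}
\Pr\{T>j\}&\le\kappa m_j^{0.51}/\sqrt n\qquad(0\le j<J), \label{survive}\\
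\Pr\{\mathcal U\}&=\Phi\big(s_0/\sqrt{n\V}\big)+O(1/\sqrt n). \label{exit}
\end{align}
\end{Lemma}
\begin{IEEEproof}
In one-block estimates we work on $\{T>j\}$ and drop the index $j$ where convenient. We write $\E_j$ for expectation given the past of block $j$.

\emph{Step 1: Sizes.} For $i<j$, block $i$ is admissible and quiet, so $|R_i|\le2m_i^{0.75}$. Since $(1-h)^{0.85}-(1-h)\ge0.1h$ for small $h$, induction in \eqref{defr} gives $|r_j|\le20m_j^{0.85}$. Hence $\mathbf e_j$ and $\mathbf e_j^+$ equal $m\bP+O(m^{0.85})$, and \eqref{score} is well defined. Also $v^+-v=(1+\gamma)h\,\nu\cdot r=4\beta h\sqrt{m\V}\,w$. Therefore
\begin{equation}
\delta=\beta h(2\lambda zw+z^2-1),\qquad\lambda\triangleq\frac{2m\V}{\sqrt v(\sqrt v+\sqrt{v^+})}=1+O(m^{-0.15}). \label{delta}
\end{equation}
We have $|z|\le\kappa m^{0.01}$ and $|w|\le\kappa m^{0.35}$, so $|\delta|\le\kappa m^{0.26}$.

\emph{Step 2: Smooth functions of the score.} Suppose $f(s,m)$ satisfies $|\partial_s^a\partial_m^if|\le\kappa m^{-(1+a)/2-i}$ for $a\le3$ and $i\le2$. Taylor's theorem and Lemma~\ref{lemMoments} give
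\begin{equation}
\E_j[f(s_{j+1},m_{j+1})]-f(s_j,m_j)=b\Big(\frac\V2\partial_s^2f-\partial_mf\Big)(s_j,m_j)+O(m^{-0.65}). \label{taylor}
\end{equation}
Indeed, the errors due to $\delta$, to $\E_j[D]$, to the third moment of $A$ and to the change in $m$ are of orders $m^{0.26-1}$, $m^{0.75-1.5}$, $b^{3/2}m^{-2}$ and $b^2m^{-2.5}$ respectively.

\emph{Step 3: Proof of \eqref{survive}.} Fix $k<J$ and take $f(s,m)=\phi_{m\V+m_k^{1.02}}(s)$. The main term in \eqref{taylor} vanishes. Moreover $f\ge0$, and $f(s_k,m_k)\ge cm_k^{-0.51}$ on $\{T>k\}$. Summing \eqref{taylor} over $j<\min\{T,k\}$ yields
\[
cm_k^{-0.51}\Pr\{T>k\}\le\frac\kappa{\sqrt n}+\kappa\sum_{j<k}m_j^{-0.65}\Pr\{T>j\}.
\]
Thus $\pi_k\triangleq\sqrt n\,m_k^{-0.51}\Pr\{T>k\}$ satisfies $\pi_k\le\kappa+\kappa\sum_{j<k}m_j^{-0.14}\pi_j$. By \eqref{sums} and the discrete Gronwall inequality, $\pi_k\le\kappa$. This proves \eqref{survive}, and also
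\begin{equation}
\sum_{j<J}m_j^{-0.65}\Pr\{T>j\}=O(1/\sqrt n). \label{errsum}
\end{equation}

\emph{Step 4: Values at the stopping time.} Let $f_0(s,m)=m^{-1/2}\phi''(s/\sqrt{m\V})$. For $j\le T$ let $\hat H_j=H_{m_j}(s_j,\mathbf e_j)$, except that $\hat H_T=0$ if block $T-1$ is not quiet.

Given $T>j$, block $j$ fails to be quiet with probability at most $\kappa\exp(-cm_j^{0.04})$. By \eqref{survive} and \eqref{errsum}, the event that $T=J$ or block $T-1$ is not quiet has probability $O(1/\sqrt n)$. Off this event $|s_T|>m_T^{0.51}$. Then both $|f_0(s_T,m_T)|$ and, by Lemma~\ref{lemMoments}, $|\hat H_T-\ind(\mathcal U)|$ are at most $\kappa\exp(-cm_T^{0.02})$. Using \eqref{errsum} again,
\begin{equation}
\E|f_0(s_T,m_T)|+\E|\hat H_T-\ind(\mathcal U)|=O(1/\sqrt n). \label{terminal}
\end{equation}
Next, $\frac\V2\partial_s^2f_0-\partial_mf_0=-f_0/m$. Summing \eqref{taylor} over $j<T$ therefore gives
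\begin{equation}
\E\Big[\sum_{j<T}h_jf_0(s_j,m_j)\Big]=O(1/\sqrt n). \label{cancel}
\end{equation}

\emph{Step 5: The increment of $\hat H_j$.} We pass from $\hat H_j$ to $\hat H_{j+1}$ in three moves, following \eqref{erec}.

First replace $(s,\mathbf e)$ by $(s+\delta,\mathbf e^+)$. By \eqref{score},
\[
\frac{s+\delta}{\sqrt{v^+}}=\frac s{\sqrt v}+\frac{\beta h(z^2-1)}{\sqrt{v^+}} .
\]
Since $\phi''(z)=(z^2-1)\phi(z)$, the first term of \eqref{edgeworth} changes by $\beta\V^{-1/2}hf_0(s,m)+O(m^{-0.73})$. Since $|\mathbf e^+-\mathbf e|\le\kappa m^{0.75}$, the second term changes by $O(m^{-0.75})$.

Second, transmit the block. Put $\tilde{\mathbf e}=\mathbf e^+-b\bP-D=m_{j+1}\bP+O(m^{0.85})$. Lemma~\ref{lemH}(i) gives
\[
\E_j[H_{m_{j+1}}(s_{j+1},\tilde{\mathbf e})]=H_m(s+\delta,\mathbf e^+).
\]

Third, replace $\tilde{\mathbf e}$ by $\mathbf e_{j+1}=\tilde{\mathbf e}-\Pi U$. This changes the variance $v(m_{j+1},\tilde{\mathbf e})=m\V+O(m^{0.9})$ by $-\nu\cdot U$. We have $\partial_v\Phi(s/\sqrt v)=\phi'(s/\sqrt v)/(2v)$, and the second derivative is $O(v^{-2})$ uniformly in $s$. On a quiet block, \eqref{edgeworth} therefore shows that $H$ changes by
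\[
-\frac{\nu\cdot U}{2m\V}\,\phi'\Big(\frac{s_{j+1}}{\sqrt{m\V}}\Big)+O\big(|U|m^{-1.1}+m^{-1}\big).
\]
The event that the block is not quiet affects expectations by at most $\kappa\exp(-cm^{0.04})$. Now expand
\[
\phi'\Big(\frac{s_{j+1}}{\sqrt{m\V}}\Big)=\phi'(z)+\frac{\phi''(z)A}{\sqrt{m\V}}+O\Big(\frac{|\delta|}{\sqrt m}+\frac{A^2}m\Big).
\]
By Lemma~\ref{lemMoments}, the expected change in the third move is $-\frac12\V^{-3/2}(\nu\cdot\mu)hf_0(s,m)+O(m^{-0.65})$.

Adding the three moves,
\[
\E_j[\hat H_{j+1}]-\hat H_j=\Big(\frac\beta{\sqrt\V}-\frac{\nu\cdot\mu}{2\V^{3/2}}\Big)h_jf_0(s_j,m_j)+O(m_j^{-0.65}).
\]
Sum over $j<T$ and apply \eqref{errsum}, \eqref{terminal} and \eqref{cancel}. This gives $\Pr\{\mathcal U\}=H_n(s_0,n\bP)+O(1/\sqrt n)$, and \eqref{exit} follows from \eqref{edgeworth}.
\end{IEEEproof}
\medskip
Both halves of the proof use the threshold
\begin{equation}
t\triangleq n\C-s_0+\theta\log n . \label{deft}
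\end{equation}
If $s_0$ is chosen so that $\Phi(s_0/\sqrt{n\V})=1-\varepsilon+O(1/\sqrt n)$, then
\begin{equation}
\log(\sqrt n\,e^t)=n\C+\sqrt{n\V}\,\Phi^{-1}(\varepsilon)+\frac{(1+\gamma)^2}2\log n+O(1). \label{target}
\end{equation}

\section{Proof of the Converse Part of Theorem~\ref{thmMain}}\label{secConverse}
\subsection{Constructing the Auxiliary Output Distribution}
The subscript $>j$ refers to the window of all slots after block $j$. For $j<J$ define
\begin{align*}
G_j&\triangleq\sum_{i<j}\beta(1+m_i^{-0.1})h_iw_i^2,\\
\mathcal O_j&\triangleq\{|R_i|\le2m_i^{0.75}\text{ for all }i<j\},\\
\mathcal B_j&\triangleq\{|R_j|>m_j^{0.75}/2\}\cup\{|\one\cdot R_{>j}|>m_j^{0.8}/4\}.
\end{align*}
These depend only on the outputs. We will apply Proposition~\ref{propMeta} with
\begin{equation}
\Psi\triangleq n^{-\gamma/2}\sum_{j<J}\frac{e^{G_j}\,\ind(\mathcal O_j)}{m_j}\Big(1+\exp(m_j^{0.55})\,\ind(\mathcal B_j)\Big). \label{Psi}
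\end{equation}
The factor $e^{G_j}$ charges the encoder for moderate shifts of energy, and the last factor charges it for large ones.
\medskip
\begin{Lemma}\label{lemPsi}
$\E_q[\Psi]\le\kappa$.
\end{Lemma}
\begin{IEEEproof}
Under $q$, the event $\mathcal B_j$ is independent of $G_j$ and $\mathcal O_j$. By the chi-square tail bound, its probability is at most $\kappa\exp(-cm_j^{0.6})$. In view of \eqref{sums}, it suffices to show that
\begin{equation}
\E_q[e^{G_j}\ind(\mathcal O_j)]\le\kappa n^{\gamma/2}. \label{normalizer}
\end{equation}
This is trivial if $\gamma=0$, so let $\gamma>0$. Fix a block $i$, drop its index, and put $\zeta=u\cdot R/\sqrt{2b}$. By \eqref{defr},
\[
w_{i+1}=\frac{(1-(1+\gamma)h)w+\sqrt h\,\zeta}{\sqrt{1-h}} .
\]
Let $\mathcal R=\{|R|\le2m^{0.75}\}$. For every real $x$,
\begin{equation}
\E_q[e^{x\zeta}\ind(\mathcal R)]\le\exp\big((1+\kappa m^{-0.15})x^2/2\big). \label{subG}
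\end{equation}
For $|x|\le4m^{0.3}$ this holds because $\log\E_q[e^{x\zeta}]=x^2/2+O(|x|^3/\sqrt b)$. For larger $|x|$ it holds because $|\zeta|\le2m^{0.3}$ on $\mathcal R$.

For $a\ge0$ we have $e^{ay^2}=\E[e^{\sqrt{2a}\,y\xi}]$ with $\xi$ standard Gaussian. So \eqref{subG} lets us replace $\zeta$ by a Gaussian variable when bounding the mean of $e^{aw_{i+1}^2}\ind(\mathcal R)$. For $0\le a\le2$ we obtain
\begin{equation}
\log\E_q\big[e^{aw_{i+1}^2}\ind(\mathcal R)\,\big|\,R_0,\ldots,R_{i-1}\big]\le ah+\kappa h^2+\big(a+(2a^2-(1+2\gamma)a)h+\kappa h^2\big)w^2 . \label{riccati}
\end{equation}
Let $a_i=\gamma/2+m_i^{-0.05}$ and take $a=a_{i+1}$. Then
\[
a=a_i+0.05hm^{-0.05}+O(h^2),\qquad 2a^2-(1+2\gamma)a=-\beta-m^{-0.05}+O(h).
\]
The coefficient of $w^2$ in \eqref{riccati} is thus $a_i-\beta h-0.95hm^{-0.05}+O(h^2)$, which is at most $a_i-\beta(1+m^{-0.1})h$. Consequently $\E_q[e^{G_i+a_iw_i^2}\ind(\mathcal O_i)]$ grows by a factor of at most $\exp(\gamma h_i/2+\kappa m_i^{-0.15})$ from $i$ to $i+1$. It equals $1$ for $i=0$, so \eqref{sums} gives \eqref{normalizer}.
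\end{IEEEproof}

\subsection{Separating the Active and Inactive Channels}
Fix an $(n,M,P,\varepsilon)$-feedback code. By \eqref{generic}, there is $\eta\in(0,1/4]$ with $1/N_\ell\le1-4\eta$ for all $\ell>K$. By \eqref{power}, the energy on the inactive channels is at most $\Delta$. Hence \eqref{infoDensity} gives
\begin{equation}
\imath\le n\C+A_{\rm tot}-\eta\Delta+B,\qquad B\triangleq\sum_{\ell>K}\sum_{k=1}^n\Big(\frac{X_{\ell,k}Z_{\ell,k}}{N_\ell}-\eta X_{\ell,k}^2\Big). \label{defB}
\end{equation}
It follows that
\begin{equation}
\imath-\log\Psi-t\le S+B,\qquad S\triangleq s_0+A_{\rm tot}-\eta\Delta-\log\Psi-\theta\log n . \label{defS}
\end{equation}

\subsection{Coupling the Code with a Regular Input Process}
We build a regular input process from the same message and noise. In each block it copies the code's next active input as long as the block can still end up admissible after that symbol. The first time this fails, it completes the current block admissibly and uses default blocks from then on. Let $\tau$ be the first block that is not admissible for the code, with $\tau=J$ if there is none. The two processes agree in all blocks before $\tau$.

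In this subsection $s_j$, $\delta_j$, $T$ and $\mathcal U$ belong to the regular process. All other quantities belong to the code.
\medskip
\begin{Lemma}\label{lemCouple}
For every integer $k\ge0$, $\Pr\{\mathcal U^c,\ S>-k\}\le\kappa(1+k)^2/\sqrt n$.
\end{Lemma}
\begin{IEEEproof}
Let $\mathcal E_j=\{T>j,\ \tau\ge j\}$, an event determined by the past of block $j$. On $\mathcal E_j$ the event $\mathcal O_j$ holds. Since $z^2+2\lambda zw\ge-\lambda^2w^2$, \eqref{delta} and \eqref{sums} give $\sum_{i<j}\delta_i\ge-G_j-\beta\log n$. Keeping only the $j$th term of \eqref{Psi}, and recalling that $\theta=\beta+\gamma/2$, we obtain on $\mathcal E_j$
\begin{equation}
S\le s_j+A_j+A_{>j}-\eta\Delta+\log m_j-m_j^{0.55}\,\ind(\mathcal B_j). \label{Sbound}
\end{equation}

Let $\mathcal N_j$ be the event that block $j$ is not quiet for the regular process, or that a basic sum of the code over block $j$ or over the slots after it exceeds $m_j^{0.505}$ in absolute value. On $\mathcal E_j$ the code has energy at most $m_jP+m_j^{0.8}$ left. Lemma~\ref{lemMoments} gives
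\[
\Pr\{\mathcal E_j\cap\mathcal N_j\}\le\kappa\exp(-cm_j^{0.01})\Pr\{T>j\}.
\]
By \eqref{errsum}, the union of the events $\mathcal E_j\cap\mathcal N_j$ has probability $O(1/\sqrt n)$.

Now let $j$ be the last index for which $\mathcal E_j$ holds, and let $\kappa_1>2m_*$ be a large constant. By \eqref{survive}, the probability that $m_j<\kappa_1(1+k)^2$ is at most $\kappa(1+k)^2/\sqrt n$. It remains to show that $S\le-k$ when $m_j\ge\kappa_1(1+k)^2$ and neither $\mathcal N_j$ nor $\mathcal U$ occurs.

\emph{Case 1: $\tau=j$.} If $|D_j|>m_j^{0.75}$, then $\mathcal B_j$ holds because $R_j=D_j+U_j$. Otherwise $|g_{j+1}|>m_{j+1}^{0.8}$. Since
\[
g_{j+1}=\Delta+\one\cdot R_{>j}-\one\cdot U_{>j},
\]
either $\mathcal B_j$ holds or $\Delta\ge m_j^{0.8}/4$. In each case \eqref{Sbound} gives
\[
S\le2m_j^{0.51}-\min\{m_j^{0.55},\eta m_j^{0.8}/4\}\le-k .
\]

\emph{Case 2: $\tau>j$.} Then $T=j+1<J$. Block $j$ is the same for both processes and is quiet. Since $\mathcal U$ fails, $s_j+\delta_j+A_j<-m_{j+1}^{0.51}$. As $|\delta_j|\le\kappa m_j^{0.26}$, \eqref{Sbound} gives $S\le-m_j^{0.51}/2\le-k$.
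\end{IEEEproof}

\subsection{Removing the Inactive Channels by a Change of Measure}
Let $\Pr'$ have density
\[
\prod_{\ell>K}\prod_{k=1}^n\exp\Big(\frac{2\eta X_{\ell,k}Z_{\ell,k}-2\eta^2X_{\ell,k}^2}{N_\ell}\Big)\ \ge\ e^{2\eta B}
\]
with respect to $\Pr$. This probability measure only shifts the conditional means of the inactive noises. The active noises keep their law and remain independent of the past, and \eqref{power} still holds. Lemmas~\ref{lemExit} and~\ref{lemCouple} used nothing else, so they apply under $\Pr'$ as well. Therefore
\begin{align*}
\Pr\{S+B>0\}
&\le\Pr\{\mathcal U\}+\Pr\{\mathcal U^c,S>0\}+\sum_{k\ge0}\Pr\{\mathcal U^c,\ S>-k-1,\ B>k\}\\
&\stackrel{\text{(a)}}\le\Pr\{\mathcal U\}+\Pr\{\mathcal U^c,S>0\}+\sum_{k\ge0}e^{-2\eta k}\,{\Pr}'\{\mathcal U^c,\ S>-k-1\}\\
&\stackrel{\text{(b)}}\le\Phi\big(s_0/\sqrt{n\V}\big)+\kappa_2/\sqrt n
\end{align*}
for a constant $\kappa_2$, where
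\begin{enumerate}
\item[(a)] uses the lower bound on the density;
\item[(b)] uses Lemmas~\ref{lemExit} and~\ref{lemCouple}.
\end{enumerate}
Choose $s_0$ so that the last line equals $1-\varepsilon-1/\sqrt n$. Proposition~\ref{propMeta}, \eqref{defS} and Lemma~\ref{lemPsi} then give $M\le\kappa\sqrt n\,e^t$. By \eqref{target}, this is the upper bound in Theorem~\ref{thmMain}.

\section{Proof of the Achievability Part of Theorem~\ref{thmMain}}\label{secAch}
If $\gamma=0$, the lower bound follows from \eqref{TT}. Assume that $\gamma>0$ and discard the inactive channels. The inequality $z^2+2\lambda zw\ge-\lambda^2w^2$ used in the converse is nearly tight when $w_j$ is close to $-z_j$. We first design block energies with this property in a linear Gaussian model. We then transfer the design to the channel.

\subsection{Designing the Block Energies in a Gaussian Model}
For a deterministic input of length $b$ with $D=0$, the covariance matrix of $(A,U)$ is $b\Sigma$, where
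\[
\Sigma=\begin{pmatrix}\V&\mu^{\sf T}\\ \mu&\mathrm{diag}(2-2P_\ell^2)\end{pmatrix}.
\]
It is nonsingular, because $A$ and the entries of $U$ are linearly independent combinations of the basic sums. Hence $\Gamma\triangleq\mathrm{diag}(2-2P_\ell^2)-\mu\mu^{\sf T}/\V$ is positive definite. Put
\[
d\triangleq8/\min_{\ell\le K}P_\ell^2,\qquad\psi_j\triangleq2b_j-d(b_j-b_{j+1})=2b_j(1-O(h_j)).
\]

The \emph{Gaussian model} consists of independent centered Gaussian variables $\alpha_j\in\mathbb R$ and $\Xi_j,\Theta_j',D_j'\in\mathbb R^K$ for $j<J$, and $Q_0\in\mathbb R^K$. The variance of $\alpha_j$ is $1$. The covariances of $\Xi_j$ and $Q_0$ are $b_j\Gamma$ and $db_0\Id$, and the other two are specified below. We call $(Q_0,(\Theta_j',D_j')_{j<J})$ the \emph{key}. It will be private randomness of the encoder, while $(\alpha_j,\Xi_j)$ stands for the channel noise.

In the model, the score is a Brownian bridge from $s_0$ to $0$:
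\begin{equation}
s_{j+1}=(1-h_j)s_j+\sqrt{\V b_j(1-h_j)}\,\alpha_j,\qquad U_j=\Xi_j+(s_{j+1}-s_j)\mu/\V . \label{bridge}
\end{equation}
Define
\begin{align*}
\tilde U_j&\triangleq U_j+h_js_j\mu/\V=\Xi_j+\sqrt{b_j(1-h_j)/\V}\,\alpha_j\mu,\\
\Theta_j&\triangleq-\sqrt{\psi_j}\,\alpha_ju+(\one\cdot\Xi_j)\one/K+\Theta_j' .
\end{align*}
Give $\Theta_j'$ the covariance $\psi_j(\Id-uu^{\sf T})-b_j(\one^{\sf T}\Gamma\one)\one\one^{\sf T}/K^2$. This matrix is positive semidefinite because $u\perp\one$ and $\Gamma\prec2\Id$. Then $\Theta_j$ has covariance $\psi_j\Id$, and $u\cdot\Theta_j'=0$.

The vector $\Theta_j$ is the fluctuation that the encoder would like the output energies to show. It is known only after block $j$, so the encoder keeps a backlog $Q_j$ and works it off in later blocks:
\begin{equation}
I_j^\circ\triangleq F_jQ_j+D_j'+\tilde U_j,\qquad Q_{j+1}=Q_j+\Theta_j-I_j^\circ,\qquad
F_j\triangleq\frac{2b_j\Id-\E[\tilde U_j\Theta_j^{\sf T}]}{db_j}. \label{backlog}
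\end{equation}
Give $D_j'$ the covariance $2b_j\Id-\mathrm{Cov}(\tilde U_j)-db_jF_jF_j^{\sf T}$. This matrix is positive semidefinite because $\mathrm{Cov}(\tilde U_j)\preceq b_j\,\mathrm{diag}(2-2P_\ell^2)$ and $F_j$ has operator norm at most $4/d$.

Finally, the block energies are specified by
\begin{align}
D_j&\triangleq\gamma h_j(u\cdot r_j)u+\frac{h_js_j}\V\mu+F_jQ_j+D_j'-\frac{b_j\Upsilon}{nK}\one, \label{policy}\\
\Upsilon&\triangleq\one\cdot Q_0+\sum_{i<J}\one\cdot\Theta_i'+\frac{\one\cdot\mu}\V s_0 . \notag
\end{align}
The last term of \eqref{policy} keeps the total energy on budget. Let $R_j=D_j+U_j$, and define $g_j,r_j,w_j,z_j$ as in Section~\ref{secPrelim}. Then
\begin{equation}
I_j\triangleq R_j-\gamma h_j(u\cdot r_j)u=I_j^\circ-\frac{b_j\Upsilon}{nK}\one . \label{innov}
\end{equation}
Put
\begin{align*}
\xi_j&\triangleq\frac{u\cdot I_j}{\sqrt{2b_j}},\qquad\chi_j\triangleq\frac{\sum_{i<j}\one\cdot I_i}{\sqrt{2K(n-m_j)}}\quad(\chi_0\triangleq0),\\
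\Omega_j&\triangleq\beta\sum_{i<j}h_i(z_i+w_i)^2+\frac\gamma2w_j^2+\frac12\chi_j^2+\frac\gamma2\sum_{i<j}h_i(1-\xi_i^2).
\end{align*}
We call stage $j<J$ \emph{typical} if
\[
|D_j|\le m_j^{0.47},\qquad|g_j|\le m_j^{0.52},\qquad|w_j|\le m_j^{0.02},\qquad\Omega_j\le m_j^{0.04}.
\]
This property depends only on the key and on $(\alpha_i,\Xi_i)_{i<j}$.
\medskip
\begin{Lemma}\label{lemModel}
The following hold in the Gaussian model.
\begin{enumerate}
\item[(i)] The vectors $I_j^\circ$ are independent with covariances $2b_j\Id$, and $Q_j$ has covariance $db_j\Id$.
\item[(ii)] Stage $j$ is atypical with probability at most $\kappa\exp(-cm_j^{0.04})$.
\item[(iii)] For $1\le j<J$, the vector $(R_0,\ldots,R_{j-1})$ has a positive density. Let $\rho_j$ be its ratio to the density of independent centered Gaussian vectors with covariances $2b_i\Id$. Then
\[
\log\rho_j\le\kappa+\frac12\chi_j^2+\frac\gamma2w_j^2+\beta\sum_{i<j}h_iw_i^2-\frac\gamma2\sum_{i<j}h_i\xi_i^2 .
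\]
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
(i) Suppose $Q_j$ has covariance $db_j\Id$ and is independent of $(I_i^\circ)_{i<j}$. Then $I_j^\circ$ and $Q_j+\Theta_j$ are independent of $(I_i^\circ)_{i<j}$. The choice of $D_j'$ gives $\mathrm{Cov}(I_j^\circ)=2b_j\Id$. The choice of $F_j$ gives $\E[I_j^\circ(Q_j+\Theta_j)^{\sf T}]=2b_j\Id$. So $Q_{j+1}$ is independent of $(I_i^\circ)_{i\le j}$, and its covariance is $(db_j+\psi_j-2b_j)\Id=db_{j+1}\Id$. The claim follows by induction.

(ii) By \eqref{bridge}, $z_{j+1}=\sqrt{1-h_j}\,z_j+\sqrt{h_j}\,\alpha_j$, so $\|z_j\|_2\le\kappa$. By \eqref{defr} and \eqref{innov},
\begin{equation}
w_{j+1}=\sqrt{1-h_j}\,w_j+\sqrt{h_j/(1-h_j)}\,\xi_j . \label{wrec}
\end{equation}
The $\xi_j$ are i.i.d.\ standard Gaussian by (i), so $\|w_j\|_2\le\kappa$. Also $\|\Upsilon\|_2\le\kappa\sqrt n$. Hence $\|D_j\|_2\le\kappa\sqrt{b_j}$ and $\|\chi_j\|_2\le\kappa$.

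Next, $g_j=\sum_{i<j}\one\cdot(U_i-I_i)$, and \eqref{backlog} gives $\sum_{i<j}I_i^\circ=Q_0-Q_j+\sum_{i<j}\Theta_i$. The terms $\one\cdot\Xi_i$ cancel, and we are left with
\[
g_j=\frac{\one\cdot\mu}\V s_j+\one\cdot Q_j+\sum_{j\le i<J}\one\cdot\Theta_i'-\frac{m_j}n\Upsilon .
\]
Thus $\|g_j\|_2\le\kappa\sqrt{m_j}$. Gaussian tail bounds now handle the first three conditions of typicality.

For the fourth, let $y_j=\sqrt{2m_j}(z_j+w_j)+u\cdot Q_j$. The recursions give
\[
y_{j+1}=(1-h_j)y_j+h_j\,u\cdot Q_j+\Big(\sqrt{2b_j(1-h_j)}-\sqrt{\psi_j}\Big)\alpha_j .
\]
Hence $\|y_{j+1}/m_{j+1}-y_j/m_j\|_2\le\kappa h_j\sqrt{b_j}/m_j\le\kappa m_j^{-0.65}$. Since $\|y_0\|_2\le\kappa\sqrt n$, \eqref{sums} yields
\[
\|z_j+w_j\|_2\le\kappa\big(\sqrt{m_j/n}+m_j^{-0.05}\big),\qquad\text{and so}\qquad\sum_{j<J}h_j\E[(z_j+w_j)^2]\le\kappa .
\]
The first three terms of $\Omega_j$ thus form a sum of squares of Gaussian variables with bounded total mean. By Jensen's inequality, a small fixed multiple of such a sum has a bounded exponential moment. For the last term, $\E[\exp\sum_ih_i(1-\xi_i^2)]\le\exp\sum_ih_i^2\le\kappa$. Therefore $\Omega_j$ exceeds $x$ with probability at most $\kappa e^{-cx}$.

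(iii) Stack the vectors $I_i/\sqrt{2b_i}$, $i<j$, into $\mathbf I\in\mathbb R^{Kj}$. Let $\mathbf a$ be the unit vector proportional to $(\sqrt{b_i}\,\one)_{i<j}$, so that $\chi_j=\mathbf a\cdot\mathbf I$. By (i) and \eqref{innov}, the projection of $\mathbf I$ onto $\mathbf a^\perp$ is standard Gaussian.

Since $\Gamma\succ0$, the stacked vector $(\Xi_i/\sqrt{2b_i})_{i<j}$ can be written as $c\zeta\mathbf a$ plus a Gaussian remainder, where $\zeta$ is standard Gaussian and independent of the remainder, the $\alpha_i$ and the key. Adding a multiple of $\one$ to $\Xi_i$ adds the same vector to $\Theta_i$ and to $I_i^\circ$. It leaves $\Upsilon$ and all backlogs unchanged. So $\mathbf I$ is $c\zeta\mathbf a$ plus a vector independent of $\zeta$. The conditional density of $\chi_j$ given the projection is therefore at most $\kappa$. Thus $\mathbf I$ is a nondegenerate Gaussian vector whose density is at most $\kappa e^{\chi_j^2/2}$ times the standard one.

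The map $(R_i)\mapsto(I_i)$ is triangular with unit Jacobian, and $(R_i-I_i)/\sqrt{2b_i}=\gamma\sqrt{h_i}\,w_iu$. Hence
\[
\log\rho_j\le\kappa+\frac12\chi_j^2+\sum_{i<j}\Big(\gamma\sqrt{h_i}\,w_i\xi_i+\frac{\gamma^2}2h_iw_i^2\Big).
\]
Squaring \eqref{wrec} gives $2\sqrt{h_i}\,w_i\xi_i\le w_{i+1}^2-w_i^2+h_iw_i^2-h_i\xi_i^2$. Substitute this and use $w_0=0$.
\end{IEEEproof}

\subsection{Constructing the Random Code}
Let $M=\lfloor\sqrt n\,e^t\rfloor$, with $t$ as in \eqref{deft}. Each message receives an independent key. It also receives independent uniformly distributed unit vectors, one for each channel and each block, and one for each channel and each final segment of $m_j$ slots. On a block or segment, a prescribed energy is sent by scaling the corresponding unit vector.

\emph{Encoder.} Using the feedback, the encoder computes the score \eqref{score}. After block $j$ it solves \eqref{bridge} for $(\alpha_j,\Xi_j)$ and updates \eqref{backlog}. For $j<T$ it sends the energies $b_j\bP+D_j$. Here $D_j$ is given by \eqref{policy} if stages $0,\ldots,j$ are typical, and by the default choice otherwise. If $\mathcal U$ occurs and stages $0,\ldots,T$ are typical, it sends the energies $m_T\bP+g_T\one/K$ on the final segment of $m_T$ slots. In every other case it is silent in those slots.

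All blocks before $T$ are admissible. So the power constraint holds for every output sequence, with equality if the final segment is sent. Up to time $T$ the encoder agrees with a regular input process, so Lemma~\ref{lemExit} applies.

\emph{Decoder.} The decoder runs the encoder of every message on the received sequence, treating output minus input as the noise. A message is \emph{accepted at stage $j$} if its encoder has $T=j$, sends the final segment, and has all basic sums on that segment at most $m_j^{0.505}$ in absolute value. The decoder outputs a message accepted at the earliest stage, or an arbitrary message if none is accepted.

\subsection{Comparing the Channel with the Gaussian Model}
We need two local estimates. By Stirling's formula, the chi-square density with $b$ degrees of freedom at the point $b+y$, $|y|\le b/2$, is
\begin{equation}
\phi_{2b}(y)\exp\big(O(1/b+|y|/b+|y|^3/b^2)\big). \label{chi}
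\end{equation}
Now consider an input of length $b$ with energies $e_\ell=bP_\ell+D_\ell$ that is fixed at the start of its window. The two basic sums of channel $\ell$ are distributed as $\sqrt{N_\ell e_\ell}\,\zeta$ and $N_\ell(\zeta^2+\omega-b)$. Here $\zeta$ is standard Gaussian, and $\omega$ is an independent chi-square variable with $b-1$ degrees of freedom. Let $1\le x\le b^{0.1}$ and $|D|\le x\sqrt b$. By \eqref{chi}, wherever all basic sums are at most $x\sqrt b$ in absolute value, their joint density is at most
\begin{equation}
\exp(\kappa x^3/\sqrt b)\prod_{\ell\le K}\big(\phi_{bN_\ell P_\ell}\otimes\phi_{2bN_\ell^2}\big). \label{local}
\end{equation}

For $1\le j<J$, let $\mathcal A_j$ be the event that, for the transmitted message, $T\ge j$, stages $0,\ldots,j-1$ are typical, and block $j-1$ is quiet.
\medskip
\begin{Lemma}\label{lemDom}
The law of the key and $(\alpha_i,\Xi_i)_{i<j}$, restricted to $\mathcal A_j$, is at most $n^{-1/2}\exp(\kappa m_j^{0.02})$ times their law in the Gaussian model.
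\end{Lemma}
\begin{IEEEproof}
Let $i<j$. Condition on the key and on a past for which $T>i$ and stages $0,\ldots,i$ are typical. Apply \eqref{local} with $x=m_i^{0.02}$. On the event that block $i$ is quiet, the density of $(A_i,U_i)$ is at most $\exp(\kappa m_i^{-0.39})$ times the centered Gaussian density with covariance $b_i\Sigma$. It vanishes outside a ball of radius $\kappa m_i^{0.47}$.

By \eqref{delta} and typicality, $|\delta_i|\le1$. A shift by $\delta_i$ changes the Gaussian log-density on that ball by $O(m_i^{-0.43})$. So the same bound holds for $(s_{i+1}-s_i,U_i)$. Under this Gaussian density, $s_{i+1}-s_i$ has density $\phi_{b_i\V}$, and $\Xi_i$ is independent of it with covariance $b_i\Gamma$. Moreover,
\[
\phi_{b_i\V}(s_{i+1}-s_i)=\phi_{\V b_i(1-h_i)}\big(s_{i+1}-(1-h_i)s_i\big)\,\frac{\phi_{m_i\V}(s_i)}{\phi_{m_{i+1}\V}(s_{i+1})} .
\]
The first factor on the right is the transition density in \eqref{bridge}. Multiplying over $i<j$ and using \eqref{sums}, we bound the ratio of the two laws by $\kappa\phi_{n\V}(s_0)/\phi_{m_j\V}(s_j)$. On $\mathcal A_j$ we have $|s_j|\le2m_j^{0.51}$, which gives the claim.
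\end{IEEEproof}

\subsection{Bounding the Probability that the Transmitted Message is Rejected}
On $\mathcal U$, the transmitted message can be rejected in only two ways.

The first is that some stage $j\le T$ is atypical. If $j$ is the first such stage, then $j=0$ or $\mathcal A_j$ holds. By Lemmas~\ref{lemModel}(ii) and~\ref{lemDom}, this has probability at most
\[
\kappa\exp(-cn^{0.04})+\frac\kappa{\sqrt n}\sum_{1\le j<J}\exp\big(\kappa m_j^{0.02}-cm_j^{0.04}\big)=O(1/\sqrt n).
\]
The second is that a basic sum on the final segment is too large. Given $T=j$, this has probability at most $\kappa\exp(-cm_j^{0.01})$ by Lemma~\ref{lemMoments}. By \eqref{errsum}, its total probability is $O(1/\sqrt n)$. Combining these bounds with \eqref{exit},
\begin{equation}
\Pr\{W\text{ is accepted at some stage}\}\ge\Phi\big(s_0/\sqrt{n\V}\big)-\kappa/\sqrt n . \label{accept}
\end{equation}

\subsection{Bounding the Probability that Another Message is Accepted}
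We first show that acceptance forces a large information density. Suppose a message is accepted at stage $j$. Its energy is exactly $nP$, so \eqref{infoDensity} and \eqref{score} give
\[
\imath\ge n\C-s_0-\sum_{i<j}\delta_i+m_j^{0.51}-\kappa m_j^{0.505}.
\]
By \eqref{delta} and typicality, $\delta_i=\beta h_i\big((z_i+w_i)^2-w_i^2-1\big)+O(m_i^{-0.22})$. When we add the bound in Lemma~\ref{lemModel}(iii), the terms $\beta h_iw_i^2$ cancel:
\[
\sum_{i<j}\delta_i+\log\rho_j\le\kappa+\Omega_j-\theta\sum_{i<j}h_i\le\kappa+m_j^{0.04}-\theta\log\frac n{m_j}.
\]
Therefore every message accepted at stage $j$ satisfies
\begin{equation}
\imath\ge t+\log\rho_j+m_j^{0.51}/2-\kappa . \label{ilower}
\end{equation}
Here $\rho_j$ depends only on the received sequence.

Next, let $\mathcal C_j$ be the event that the transmitted message is accepted at stage $j$. Let $p_j$ be the density of the measure $\Pr\{\mathcal C_j,\ Y^n\in\cdot\,\}$. The encoder's decisions depend only on the key and the basic sums, and its unit vectors are uniform. So $p_j$ is invariant under a rotation of the outputs of any one channel within any one of the first $j$ blocks or within the final segment. The same is true of $q$. Hence $p_j/q$ equals the corresponding density ratio for $(R_0,\ldots,R_{j-1},R_{\rm fin})$, where $R_{\rm fin}$ belongs to the final segment.

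On $\mathcal C_j$ we have $|R_i|\le\kappa m_i^{0.47}$ and $|R_{\rm fin}|\le\kappa m_j^{0.52}$. We bound the ratio in two parts.
\begin{enumerate}
\item By \eqref{chi} and \eqref{sums}, the $q$-density of $(R_i)_{i<j}$ is at least $c$ times the reference Gaussian density in Lemma~\ref{lemModel}(iii). Since $\mathcal C_j\subseteq\mathcal A_j$, Lemma~\ref{lemDom} bounds the ratio for these coordinates by $n^{-1/2}\exp(\kappa m_j^{0.02})\rho_j$.
\item By \eqref{local} with $b=m_j$ and $x=m_j^{0.02}$, the conditional density of $R_{\rm fin}$, restricted to acceptance, is at most $\kappa m_j^{-K/2}$. By \eqref{chi}, its $q$-density is at least $m_j^{-K/2}\exp(-\kappa m_j^{0.04})$.
\end{enumerate}
Together these give
\begin{equation}
p_j/q\le n^{-1/2}\exp(\kappa m_j^{0.04})\,\rho_j . \label{pj}
\end{equation}

Fix an output sequence $y^n$, and average over the key and unit vectors of one message. For almost every $y^n$,
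\[
\frac{p_j(y^n)}{q(y^n)}=\E\big[e^{\imath}\,\ind(\text{the message is accepted at stage $j$ on }y^n)\big].
\]
By \eqref{ilower} and \eqref{pj}, the message is accepted at stage $j$ on $y^n$ with probability at most $\kappa n^{-1/2}e^{-t}\exp(-m_j^{0.51}/4)$. The randomness of the other messages is independent of the transmission, and $M\le\sqrt n\,e^t$. So the probability that $W$ is accepted and some other message is accepted no later is at most
\[
\sum_{1\le j<J}\Pr\{\mathcal C_j\}\sum_{i\le j}\kappa\exp(-m_i^{0.51}/4)
\le\kappa\sum_{1\le j<J}\Pr\{T>j-1\}\exp(-m_j^{0.51}/8)=O(1/\sqrt n),
\]
where the last step uses \eqref{errsum}.

With \eqref{accept}, the error probability of the random code is at most $1-\Phi(s_0/\sqrt{n\V})+\kappa_3/\sqrt n$ for a constant $\kappa_3$. Choose $s_0$ so that this equals $\varepsilon$. Some realization of the keys and unit vectors is then an $(n,M,P,\varepsilon)$-feedback code. By \eqref{target}, the proof of Theorem~\ref{thmMain} is complete.

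\section{Parallel Gaussian Channels without Feedback}\label{secNoFb}
\subsection{Main Result}
\begin{Theorem}\label{thmNoFb}
Fix $\varepsilon\in(0,1)$ and assume \eqref{generic}. Then \eqref{TT} holds with equality. Consequently,
\[
\log M^*_{\mathrm{fb}}(n,\varepsilon,P)-\log M^*(n,\varepsilon,P)=\Big(\gamma+\frac{\gamma^2}2\Big)\log n+O(1).
\]
\end{Theorem}

\subsection{Proof of Theorem~\ref{thmNoFb}}
Let $A,D,U,R$ refer to the window of all $n$ slots. Put $a=|\bN|(|\Phi^{-1}(\varepsilon)|+1)/\sqrt\V$ and $\Psi=\exp(a|R|/\sqrt n)$. The chi-square tail bound gives $\E_q[\Psi]\le\kappa$.

Fix a codeword and a unit vector $u'$ with $u'\cdot D=|D|$. Then $|R|\ge|D|+u'\cdot U$, so \eqref{defB} gives
\[
\imath-\log\Psi\le n\C+A'+B-\frac{a|D|}{\sqrt n},\qquad A'\triangleq A-\frac{a\,u'\cdot U}{\sqrt n}.
\]
By rotation invariance, $A'$ is distributed as a sum of $n$ centered i.i.d.\ terms. Their variance is bounded below and their third absolute moment is bounded above, uniformly in the codeword. By Lemma~\ref{lemMoments}, the standard deviation $\sigma$ of $A'$ satisfies $\sigma^2=n\V+\bN\cdot D+O(\sqrt n)$. Hence
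\[
|\sigma-\sqrt{n\V}|\le|\bN||D|/\sqrt{n\V}+\kappa .
\]
Without feedback, $B$ is independent of $A'$, and $\E[e^{2\eta B}]\le1$. The Berry--Esseen theorem \cite[Section XVI.5]{Feller} therefore gives a constant $\kappa_4$ with $\Pr\{A'+B>x\}\le1-\Phi(x/\sigma)+\kappa_4/\sqrt n$ for all $x$. Take
\[
x=\sigma\,\Phi^{-1}\Big(\varepsilon+\frac{\kappa_4+1}{\sqrt n}\Big)\le\sqrt{n\V}\,\Phi^{-1}(\varepsilon)+\frac{a|D|}{\sqrt n}+\kappa .
\]
For every codeword we obtain
\[
\Pr\big\{\imath-\log\Psi>n\C+\sqrt{n\V}\,\Phi^{-1}(\varepsilon)+\kappa\big\}\le1-\varepsilon-1/\sqrt n .
\]
Proposition~\ref{propMeta} now gives the reverse of \eqref{TT}. The second statement follows from Theorem~\ref{thmMain}.

\subsection{Difficulties at the Exceptional Power Levels}
Assumption \eqref{generic} enters only through $\eta>0$ in \eqref{defB}. If $\sigma_\ell^2=\Lambda$, energy placed on channel $\ell$ carries no first-order penalty, so that step fails. The channel cannot be treated as active either, because its energy can deviate from $P_\ell=0$ in only one direction. At these finitely many values of $P$, the lower bound of Theorem~\ref{thmMain} and the expansion \eqref{FT} remain valid, but we have not determined the third-order term. We also make no claim about the value of the bounded term in \eqref{main}.

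\begin{thebibliography}{99}
\bibitem{Pol10} Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
\bibitem{TT15} V.~Y.~F. Tan and M.~Tomamichel, ``The third-order term in the normal approximation for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1311.2337.
\bibitem{Sha56} C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, 1956.
\bibitem{FT14} S.~L. Fong and V.~Y.~F. Tan, ``Asymptotic expansions for Gaussian channels with feedback under a peak power constraint,'' arXiv:1410.2390, 2014.
\bibitem{FT17} S.~L. Fong and V.~Y.~F. Tan, ``A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017; arXiv:1703.05932.
\bibitem{AW14} Y.~Altu\u{g} and A.~B. Wagner, ``Feedback can improve the second-order coding performance in discrete memoryless channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.
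\bibitem{WSA20} A.~B. Wagner, N.~V. Shende, and Y.~Altu\u{g}, ``A new method for employing feedback to improve coding performance,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1908.11428.
\bibitem{MW24} A.~Mahmood and A.~B. Wagner, ``Channel coding with mean and variance cost constraints,'' arXiv:2401.16417, 2024.
\bibitem{Kyle85} A.~S. Kyle, ``Continuous auctions and insider trading,'' \emph{Econometrica}, vol.~53, pp.~1315--1336, 1985.
\bibitem{BP98} K.~Back and H.~Pedersen, ``Long-lived information and intraday patterns,'' \emph{J. Financial Markets}, vol.~1, 1998.
\bibitem{SK66} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, 1966.
\bibitem{PPV10} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
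\bibitem{TT13} M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1212.3689.
\bibitem{Petrov} V.~V. Petrov, \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed. Wiley, 1971.
\end{thebibliography}
\end{document}
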